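# A New Universality Class for Rydberg Facilitation in a Ballistic Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Rydberg facilitation suggest that thermal motion tunes the absorbing-state transition from directed percolation (DP) through anomalous directed percolation (ADP) to mean-field (MF) behavior. We derive the field theory of this transition, keeping the free flight of the atoms, and study its asymptotic behavior with the renormalization group. A Maxwellian gas has no Lévy flights at any temperature, and without atom loss DP is stable in three dimensions. Any nonzero loss, however, destabilizes DP, ADP and MF behavior alike. Lost atoms leave holes, which fly off and suppress the spreading through a $1/r^{d-1}$ interaction. The result is a new universality class with upper critical dimension five. Its exponents obey $\beta=1+\nu_\perp$ to all orders, and we compute them to first order in $5-d$. Power-law velocity distributions give a further family of classes with continuously tunable exponents, for which the expansion is controlled directly in three dimensions.

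---

Transitions into an absorbing state govern the onset of epidemics and many other spreading processes. They are expected to show DP universality when the spreading is short-ranged and no other slow variable is involved [1,2]. Rydberg gases in the facilitation regime realize such a transition in the laboratory [3]. They also have two features that DP lacks: the atoms move, and they are lost.

Brady, Ohler, Otterbach and Fleischhauer [4] simulated this system and found an exponent $\beta$ that rises continuously with the atomic velocity. They attributed it to ADP, by fitting a truncated Lévy law to the distances between excitations. Avalanche simulations and experiments have since been interpreted with the same phenomenological mapping, and show that loss changes the measured exponents [5,6]. Field theories of epidemics with removal exist for immobile hosts, which give dynamic percolation [7], and for diffusing hosts [8]. Diffusive transport has also been used to model the Rydberg gas [9]. The atoms of Refs. [4,5], however, move on straight lines, and to our knowledge the corresponding theory has not been studied.

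Here we construct and analyze this theory. Table I summarizes the outcome. Our main result is that the moving gas with loss belongs to none of the classes considered before.

| Velocities | No loss, $b=0$ | Loss, $b>0$ |
|---|---|---|
| Frozen (known) | DP unstable to quenched disorder [10] | Dynamic percolation [7] |
| Maxwellian, any temperature | DP stable | **New class**, $d_c=5$ |
| Power-law tail, $1<\sigma<2$ | MF ($\sigma<3/2$), ADP ($\sigma>3/2$) | **New family**, $d_c=2\sigma+1$ |

*Table I. Asymptotic critical behavior in $d=3$. Here $d_c$ is the upper critical dimension.*

The bound on flight lengths below is rigorous. The other results are renormalization-group derivations, not mathematical theorems. The new fixed points are under control for small $d_c-d$. For the Maxwellian gas, reaching $d=3$ requires the usual continuation of this expansion. We report no simulations.

## I. Critical scaling in a ballistic gas

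We take the model of Ref. [4] in infinite space. Atoms of density $n$ have Poissonian positions and constant, independent velocities with an isotropic distribution $M(\mathbf v)$. Until Sec. IV, $M$ is Maxwellian with variance $v_T^2$ per component. Excitation and stimulated de-excitation occur at a rate of at most $\Gamma_{\rm f}$, in a shell of radius $r_{\rm f}$ and width $\delta r_{\rm f}$ around a Rydberg atom. Off-resonant excitation is neglected. Rydberg atoms decay at rate $\gamma$, and a fraction $b$ of the decays removes the atom. We write $\ell=v_T/\gamma$, denote the volume integral of the facilitation rate by $\lambda$, and set $\kappa=\lambda n$.

With loss there is no stationary active state, so we study avalanches started by one excitation. At criticality their survival probability, mean number of excitations, radius and size distribution scale as

$$P\sim t^{-\delta},\qquad N\sim t^{\theta},\qquad \xi\sim t^{1/z},\qquad P(s)\sim s^{-\tau_s}.$$

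The correlation exponents are $\nu_\perp$ and $\nu_\parallel=z\nu_\perp$. We define $\beta$ by the Rydberg density inside a surviving avalanche, $\rho\sim\xi^{-\beta/\nu_\perp}$. For DP and ADP this is the usual exponent.

Imagine that each lost atom continues along its trajectory as a hole. The gas is then exactly an equilibrium ideal gas minus its holes. Holes are created at rate $b\gamma\rho$ and fly freely, with propagator

$$G(\mathbf k,\omega)=\Big\langle\frac1{0^+-i\omega+i\mathbf k\cdot\mathbf v}\Big\rangle=\int_0^\infty\!dt\,e^{i\omega t-v_T^2k^2t^2/2}=\frac{\sqrt{\pi/2}}{v_T|\mathbf k|}+\frac{i\omega}{v_T^2k^2}+\dots\tag{1}$$

Eliminating the gas (see Methods) gives an action for the Rydberg density $\psi$ and its response field $\tilde\psi$:

$$S=\int\! d^dx\,dt\,\Big[\tilde\psi(\partial_t+\gamma-\kappa-D\nabla^2)\psi-\kappa\tilde\psi^2\psi+2\lambda\tilde\psi\psi^2+b\gamma\lambda\,\tilde\psi\psi\,G\psi-\kappa\lambda\,\tilde\psi\psi\,G(\tilde\psi\psi)\Big].\tag{2}$$

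Here $D=\gamma\Lambda^2$ with $\Lambda^2=\ell^2+r_{\rm f}^2/2d$. The first three terms describe DP. The fourth is the depletion by holes, and the fifth comes from the density fluctuations of the gas.

If $z>1$, the atoms cross a large avalanche many times faster than it evolves, so $\omega\ll v_T|\mathbf k|$. The leading term of Eq. (1) then suffices. It is an instantaneous interaction proportional to $1/r^{d-1}$.

## II. Stability of directed percolation

We first rule out Lévy flights. Let $J(r)$ be the number of excitations, per unit volume and time, after which the atom travels farther than $r$ in the Rydberg state. In the full interacting gas, at any driving strength (see Methods),

$$J(r)\le 2^{d/2}\,n\Gamma_{\rm f}\,e^{-(r/\ell)^{2/3}}.\tag{3}$$

In a stationary active state the total excitation rate is at least $\gamma\rho$, and the correlation length $\xi$ grows as a power of $1/\rho$. The fraction of flights of length comparable to $\xi$ therefore vanishes faster than any power of $\xi$, whereas ADP requires a fraction $\xi^{-\sigma}$. The truncation of the fitted power law, already seen in Ref. [4], decides the asymptotics.

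Next consider the two nonlocal terms of Eq. (2). Counterterms are polynomial in momentum and cannot renormalize the kernel $1/|\mathbf k|$. This is a familiar property of long-range interactions and correlated disorder [11,12]. At a fixed point with $z>1$, a term $\int O_1GO_2$ built from operators of dimensions $\chi_1,\chi_2$ thus has the eigenvalue

$$y=d+z+1-\chi_1-\chi_2.\tag{4}$$

The field $\psi$ has dimension $\chi=\beta/\nu_\perp$. The operator $\tilde\psi\psi$ couples to the control parameter and has dimension $d+z-1/\nu_\perp$. For density fluctuations and for loss we obtain, respectively,

$$y_n=\frac{2-\nu_\parallel-(d-1)\nu_\perp}{\nu_\perp},\qquad y_b=1+\frac{1-\beta}{\nu_\perp}.\tag{5}$$

The condition $y_n<0$ is the ballistic case of the generalized Harris criterion of Vojta and Dickman [10].

For DP in $d=3$, $\beta\approx0.81$, $\nu_\perp\approx0.58$ and $\nu_\parallel\approx1.11$ [1]. Hence $y_n\approx-0.5$, and DP is stable in a lossless gas at every nonzero temperature.

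On the other hand, $y_b\approx1.3$. An arbitrarily small loss destroys DP scaling within a relative distance of order $b^{1/(\nu_\perp y_b)}\approx b^{1.3}$ of the critical point. The three-dimensional ADP classes have $\beta\le1$, so $y_b\geq1$ and they are unstable as well. At the MF fixed point, power counting gives $y_b=5-d$, which is again positive in $d=3$.

## III. The ballistic epidemic class

For $b>0$ the relevant part of Eq. (2) is

$$S=\int\! d^dx\,dt\,\Big\{\tilde\psi\big[\partial_t+D(\mu+|\nabla|^\sigma)\big]\psi-Dg\,\tilde\psi^2\psi+Du\,\tilde\psi\psi\,|\nabla|^{-1}\psi\Big\},\tag{6}$$

with $\sigma=2$, $D\mu=\gamma-\kappa$, $Dg=\kappa$ and $Du=\sqrt{\pi/2}\,b\gamma\lambda/v_T$. We keep $\sigma$ general for use in Sec. IV. Loops are controlled by the product $gu$, whose momentum dimension is

$$\epsilon=2\sigma+1-d.$$

For the Maxwellian gas the upper critical dimension is therefore $d_c=5$. It lies between that of DP ($d_c=4$) and that of epidemics with immobile or diffusing hosts ($d_c=6$).

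Let $w$ be the dimensionless form of $gu$ and $l$ the logarithm of the length scale. The one-loop flow derived in Methods is

$$\frac{dw}{dl}=\epsilon w-\Big(\frac52-2\zeta\Big)w^2,\qquad \zeta=\begin{cases}3/10,&\sigma=2,\\0,&\sigma<2.\end{cases}\tag{7}$$

For $\sigma=2$ it has an attractive fixed point $w_*=10\epsilon/19$. We also show in Methods that this point is stable against the terms left out of Eq. (6). We call its class the *ballistic epidemic class*. Its exponents are listed in Table II.

The holes enter Eq. (6) only as a local shift of $\mu$. This yields a relation that holds to all orders in $\epsilon$:

$$\boxed{\;\beta=1+\nu_\perp,\qquad\text{equivalently}\qquad\theta+\delta+\frac1{\nu_\parallel}=\frac{d-1}{z}.\;}\tag{8}$$

It has a simple meaning. A hole stays in the avalanche for a time $\xi/v_T$, so the density deficit is of order $b\gamma\rho\,\xi/v_T$. In a critical avalanche this deficit just matches the width $\xi^{-1/\nu_\perp}$ of the critical window.

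Equation (8) replaces the DP hyperscaling relation $\theta+2\delta=d/z$. It offers a sharp test that does not depend on truncating the expansion. With three-dimensional DP exponents, the two sides of its second form would be $1.74$ and $1.05$.

| | Maxwellian, $d=5-\epsilon$ | At $\epsilon=2$ | Power-law tail, $d=3$ | DP, $d=3$ |
|---|---|---|---|---|
| $z$ | $2-\frac{2}{19}\epsilon$ | 1.8 | $1+\frac35(\sigma-1)$ | 1.90 |
| $\nu_\perp$ | $\frac12+\frac{7}{76}\epsilon$ | 0.7 | $1-\frac15(\sigma-1)$ | 0.58 |
| $\nu_\parallel$ | $1+\frac5{38}\epsilon$ | 1.3 | $1+\frac25(\sigma-1)$ | 1.11 |
| $\theta$ | $\frac5{38}\epsilon$ | 0.3 | $\frac25(\sigma-1)$ | 0.11 |
| $\delta$ | $1-\frac{15}{38}\epsilon$ | 0.2 | $1-\frac65(\sigma-1)$ | 0.73 |
| $\tau_s$ | $\frac32-\frac5{38}\epsilon$ | 1.2 | $\frac32-\frac25(\sigma-1)$ | 1.40 |

*Table II. Exponents with loss, to first order in $\epsilon$ or $\sigma-1$, compared with DP. The values at $\epsilon=2$ are rough extrapolations, especially for $\delta$.*

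## IV. Lévy flights from heavy-tailed velocities

The tunable universality envisaged in Ref. [4] can be obtained by changing the shape of the velocity distribution instead of its width. Suppose that $M(\mathbf v)\sim|\mathbf v|^{-d-\sigma}$ at large speeds, with $1<\sigma<2$. Power-law tails with adjustable index have been produced in dissipative optical lattices [13]. We assume that the rates remain independent of velocity, so that Doppler shifts do not cut off the tail at the scales of interest.

The flights of excited atoms are now true Lévy flights, and $-\nabla^2$ becomes $|\nabla|^\sigma$. The hole kernel remains proportional to $1/|\mathbf k|$, because its amplitude is set by the finite average $\langle1/|\mathbf v|\rangle$.

Without loss we recover the ADP action [14], which has MF exponents for $\sigma<3/2$ in $d=3$. Density fluctuations are irrelevant, with $y_n=\sigma-2$ in the MF range and $y_n=\sigma-2-\frac37(2\sigma-3)$ to first order beyond it.

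With loss we obtain Eq. (6), with $w_*=2\epsilon/5$. In three dimensions $\epsilon=2(\sigma-1)$, so the expansion is controlled in the physical dimension when $\sigma$ is close to one. The exponents vary continuously with $\sigma$ (Table II) and depart from MF already at $\sigma=1$. Since $z>1$, the instantaneous kernel is self-consistent, although corrections decay slowly as $\sigma\to1$.

The term $|\nabla|^\sigma$ is not renormalized, as in ADP. This family therefore obeys a second exact relation in addition to Eq. (8):

$$1+\theta=\sigma/z.\tag{9}$$

## V. Crossover and earlier data

In the three-dimensional Maxwellian gas, the bare coupling at scale $\xi$ is $w=gu\,\xi^2/2\pi^2$. At $\kappa\approx\gamma$ it reaches unity at

$$\xi_G=(2\pi)^{3/4}\,\Lambda^2\sqrt{n\ell/b}.\tag{10}$$

Smaller avalanches look MF-like. At high temperature $\xi_G$ grows as $v_T^{5/2}$. For $nr_{\rm f}^3=20$ and $b=0.3$, Eq. (10) gives $\xi_G\approx7r_{\rm f}$ at $\ell=0.4r_{\rm f}$ and $\xi_G\approx40r_{\rm f}$ at $\ell=r_{\rm f}$. For $b=0$, the same estimate with the local DP vertex gives a crossover length growing as $v_T^4$.

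The simulated boxes had sides $L=7r_{\rm f}$ [4] and $L\le20r_{\rm f}$ [5]. They must therefore show a drift towards MF exponents as the temperature rises, even though the asymptotic class does not change. Moreover, the exponent fitted in Ref. [4] is the slope $-\partial\ln n_c/\partial\ln\Omega^2$ of the self-organized density $n_c$ against the Rabi frequency $\Omega$. It need not equal an asymptotic exponent.

References [5,6] report avalanche exponents that increase with loss, whereas our $\tau_s$ and $\delta$ lie below the DP values. Those data come from periodic boxes and traps, where holes return, and do not test the infinite gas. In a periodic box, an avalanche of duration $T$ leaves a uniform deficit $b\gamma\rho\,\xi^dT/L^d$. This is negligible against the local deficit only if $L^d\gg v_TT\xi^{d-1}$.

A test of Eq. (8) should therefore use boundaries that supply fresh atoms, a drive tuned to criticality at the given $b$, and avalanches larger than $\xi_G$. We have not treated the homogeneous relaxation from the active phase.

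## VI. Methods

### A. Action of the moving gas

Let $W(\mathbf x)$ be the short-ranged rate at which a Rydberg atom flips an atom at separation $\mathbf x$, so that $\lambda=\int W$. We add the rates due to different Rydberg atoms. The non-additive level shifts of the full model contribute only local terms with two or more Rydberg fields, which change the coefficient of $\tilde\psi\psi^2$ or are of higher order.

We use the Doi–Peliti representation [15] in phase space. The creation fields of Rydberg and ground-state atoms are written as $1+\tilde a+\tilde f$ and $1+\tilde f$, and their annihilation fields as $a$ and $f-a$. With $\mathcal D=\partial_t+\mathbf v\cdot\nabla$ and $i=(\mathbf x_i,\mathbf v_i)$, the exact action is

$$S=\int\!dt\Big\{\int_1\big[\tilde a(\mathcal D+\gamma)a+\tilde f(\mathcal Df+b\gamma a)\big]-\int_{1,2}W_{12}\,(1+\tilde a_1+\tilde f_1)\,a_1\,\tilde a_2\,(f_2-2a_2)\Big\}.\tag{11}$$

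The Poissonian initial state sets $f=nM$ at $t=0$. Since $S$ is linear in $\tilde f$, this field can be integrated out exactly, which gives

$$f_1=nM(\mathbf v_1)+\mathcal D^{-1}\Big[-b\gamma a_1+a_1\int_2W_{12}\,\tilde a_2(f_2-2a_2)\Big].\tag{12}$$

In the quadratic theory, the response of $\psi=\int d^dv\,a$ to a source with velocity distribution $M$ has the inverse

$$\big\langle(\gamma-i\omega+i\mathbf k\cdot\mathbf v)^{-1}\big\rangle^{-1}-n\hat W(\mathbf k)=\gamma-\kappa-i\omega+\Big(\frac{v_T^2}\gamma+\frac{\kappa r_{\rm f}^2}{2d}\Big)k^2+\dots$$

For a heavy tail, $\langle e^{-i\mathbf k\cdot\mathbf vt}\rangle=1-(v_\sigma|\mathbf k|t)^\sigma+\dots$ defines a velocity $v_\sigma$. The $k^2$ term is then replaced by $D|\mathbf k|^\sigma$ with $D=\Gamma(1+\sigma)v_\sigma^\sigma\gamma^{1-\sigma}$.

All other velocity modes of $a$ relax at rate $\gamma$. To leading order in gradients we may thus set $a=M\psi$ and $\tilde a=\tilde\psi$. The first iteration of Eq. (12) gives the density change

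$$\delta n=G(-b\gamma\psi+\kappa\tilde\psi\psi).$$

Inserting this into the term $-\lambda\tilde\psi\psi\,\delta n$ of Eq. (11) yields Eq. (2). Further iterations describe repeated visits of the same atom and are treated in Sec. VI C.

The coefficients in Eq. (2) are the leading ones for $v_T\gg\Gamma_{\rm f}\,\delta r_{\rm f}$. At lower velocities, short-distance correlations change them, but not the form of the action. The activity then couples to the holes with some isotropic weight $h(|\mathbf v|)$, and at $\omega=0$

$$\Big\langle\frac{h}{0^++i\mathbf k\cdot\mathbf v}\Big\rangle=\pi\langle h\,\delta(\mathbf k\cdot\mathbf v)\rangle\propto\frac1{|\mathbf k|}.$$

In that regime we assume $u>0$, meaning that removing atoms hinders the spreading.

### B. Renormalization

**All orders.** We use standard dynamic field theory [16] and treat $\phi=|\nabla|^{-1}\psi$ as a separate type of leg. Every vertex of Eq. (6) contains one local $\psi$ and at least one $\tilde\psi$. Since the propagator is retarded, the earliest vertex of any diagram carries an external $\psi$, and the latest carries an external $\tilde\psi$.

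At $d=2\sigma+1$, the dimensions of $\tilde\psi$, $\psi$ and $\phi$ are $\sigma$, $\sigma+1$ and $\sigma$. A one-particle irreducible diagram with $(\tilde m,m,m_\phi)$ such legs has degree of divergence

$$3\sigma+1-\sigma(\tilde m+m_\phi)-(\sigma+1)m.$$

Only $(1,1,0)$, $(2,1,0)$ and $(1,1,1)$ diverge. Their counterterms have the form of terms already in Eq. (6), so the theory is renormalizable. The local DP vertex $(1,2,0)$ has degree $-1$ and needs no counterterm.

At a fixed point, integrating out fluctuations up to the scale $e^l$ multiplies the five coefficients of Eq. (6) by factors $e^{-\eta_il}$. Let $\tilde\chi$ be the dimension of $\tilde\psi$. Scale invariance of the five terms requires

$$\begin{aligned}
d-\chi-\tilde\chi&=\eta_t, & d+z-\sigma-\chi-\tilde\chi&=\eta_D,\\
d+z-1/\nu_\perp-\chi-\tilde\chi&=\eta_\mu, & d+z-\chi-2\tilde\chi&=\eta_g,\\
d+z+1-2\chi-\tilde\chi&=\eta_u.
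\end{aligned}\tag{13}$$

The avalanche exponents follow from the usual scaling forms [16]:

$$\delta=\frac{\tilde\chi}{z},\qquad\theta=\frac{d-\chi-\tilde\chi}{z},\qquad\tau_s=1+\frac{\tilde\chi}{d+z-\chi}.\tag{14}$$

The field $\phi$ occurs only in the combination $\mu+u\phi$. At zero $\phi$ momentum, the $(1,1,1)$ diagrams are therefore $u\,\partial/\partial\mu$ of the $(1,1,0)$ diagrams, and $\eta_u=\eta_\mu$ to all orders. Subtracting the corresponding relations in Eq. (13) gives $\chi=1+1/\nu_\perp$, which is Eq. (8). For $\sigma<2$, no polynomial counterterm can renormalize $|\mathbf k|^\sigma$. Then $\eta_D=0$, which is Eq. (9).

**One loop.** Write $\int_q=\int d^dq/(2\pi)^d$, and define $w$ by $gu\int_q|\mathbf q|^{-1-2\sigma}=w\,dl$ for a thin momentum shell. A branching followed by an interaction of the two offspring adds to the inverse propagator the term

$$\Sigma=2D^2gu\int_q\frac{|\mathbf q|^{-1}}{-i\omega+D(2\mu+|\mathbf q|^\sigma+|\mathbf k-\mathbf q|^\sigma)}.$$

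For $\sigma=2$ its logarithmic part is

$$Dgu\int_q\frac1{|\mathbf q|^5}\Big[\frac{i\omega}{2D}-\mu-\frac{k^2}2+\frac{(\mathbf k\cdot\mathbf q)^2}{q^2}\Big]=w\,dl\,\Big[\frac{i\omega}2-D\mu-\Big(\frac12-\frac1d\Big)Dk^2\Big].$$

At $d=5$ this gives $\zeta=\frac12-\frac15=\frac3{10}$. For $\sigma<2$ the frequency and mass terms are the same, while the $k^2$ term converges.

The correction to $g$ consists of two successive branchings and one interaction. There are two choices of the offspring that branches again, two choices of the outgoing line, and two ways to attach the interaction. Each of the two time intervals contributes $1/(2D|\mathbf q|^\sigma)$. Thus

$$\delta g=-8g^2u\int_q\frac{|\mathbf q|^{-1}}{(2|\mathbf q|^\sigma)^2}=-2gw\,dl.$$

For the interaction vertex we allow a general kernel $U(\mathbf k)=u/|\mathbf k|+u_0$, where $u_0$ is the local DP coupling. One incoming line branches, and the other interacts with one of the offspring. The two remaining lines then interact. The two interactions contribute $U(\mathbf k)+U(\mathbf q)$ and $2U(\mathbf q)$, and there are two choices of offspring, so

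$$\delta U(\mathbf k)=-g\int_q\frac{U(\mathbf q)\,[U(\mathbf k)+U(\mathbf q)]}{|\mathbf q|^{2\sigma}}.\tag{15}$$

Its logarithmic parts are $\delta u=-uw\,dl$ and $\delta u_0=-3u_0w\,dl$. Altogether,

$$\eta_t=w/2,\qquad\eta_D=\zeta w,\qquad\eta_\mu=\eta_u=w,\qquad\eta_g=2w.$$

Restoring the coefficient of $\partial_t$ to one and expressing the vertices in units of $D$ gives $d\ln w/dl=\epsilon-\eta_g-\eta_u+\eta_t+2\eta_D$. This is Eq. (7). Equation (13) then gives

$$z=\sigma-(\tfrac12-\zeta)w_*,\qquad \frac1{\nu_\perp}=\sigma-(1-\zeta)w_*,\qquad\tilde\chi=\sigma-(2-\zeta)w_*,$$

and Table II follows from Eq. (14).

As a check, take a purely local kernel $U=u_0$, for which $\epsilon=2\sigma-d$ and Eq. (15) gives $\eta_u=2w$. For $\sigma=2$ we have $\zeta=1/4$, and the same integrals yield the known DP results $z=2-\epsilon/12$ and $1/\nu_\perp=2-\epsilon/4$ [16]. For $\sigma<2$ they yield $\beta=1-2\epsilon/(7\sigma)$, the ADP result [14] used in Ref. [4].

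### C. Stability of the new fixed point

Four leading perturbations were left out of Eq. (6). The nonlocal ones can generate local terms, but not conversely at the same order. The stability matrix is therefore triangular, and we can treat them one at a time.

1. **Retardation.** Each further power of $\omega/|\mathbf k|$ in Eq. (1) changes the eigenvalue by $1-z$.

2. **Gas flow.** The holes carry a current, which advects the activity through the operator $\tilde\psi\nabla\psi$. A uniform drift is removed by a Galilean transformation, so this operator has dimension $d+1$, up to a total derivative that contributes to $u_0$. Equation (4) gives $y=z-\chi=-1+w_*/2$.

3. **Local saturation.** Equations (13) and (15) give $y=d+z-2\chi-\tilde\chi-3w_*=-1-2w_*$ for $u_0$.

4. **Density fluctuations.** Equation (5) gives $y_n=-\sigma+(1-\zeta)w_*$.

All four eigenvalues are negative for small $\epsilon$ and $\sigma>1$, and also along $d=3$ for small $\sigma-1$. For the Maxwellian gas they stay negative when extrapolated to $\epsilon=2$, where they are about $-0.8$, $-0.5$, $-3.1$ and $-1.3$.

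It remains to consider an atom that interacts with the avalanche repeatedly. Each further visit adds an operator $\tilde\psi\psi$ and a flight time of order $\xi$. It changes the eigenvalue by $1-(d+z-1/\nu_\perp)$.

Atoms slower than $\xi^{1-z}$ stay for the whole duration $\xi^z$, but make up only a fraction $\xi^{-d(z-1)}$ of the gas. Their contribution to $G$ is smaller by the factor $\xi^{-(d-1)(z-1)}$, and each further visit changes its eigenvalue by $1/\nu_\perp-d$.

Fluctuations of the gas flow have, by Eq. (4), the eigenvalues $1/\nu_\perp-d$ and $z-d-1$. All these contributions are irrelevant when $1<z<d+1$ and $d\nu_\perp>1$. These conditions hold at the new fixed points and at the DP and ADP fixed points of Secs. II and IV.

### D. Bound on the flight length

The motion does not depend on the internal state, so the mean density of ground-state atoms with velocity $\mathbf v$ is at most $nM(\mathbf v)$. In the rate equations of Ref. [4], including all level shifts, each of them is excited at a rate of at most $\Gamma_{\rm f}$. Whatever the other atoms do, it then remains excited for a time $t$ with probability at most $e^{-\gamma t}$. Hence

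$$J(r)\le n\Gamma_{\rm f}\,\big\langle e^{-\gamma r/|\mathbf v|}\big\rangle .$$

Put $R=r/\ell$ and $V=|\mathbf v|/v_T$. The inequality of arithmetic and geometric means gives

$$\frac R{2V}+\frac R{2V}+\frac{V^2}4\ge3\Big(\frac{R^2}{16}\Big)^{1/3}\ge R^{2/3}.$$

Therefore $\langle e^{-R/V}\rangle\le e^{-R^{2/3}}\langle e^{V^2/4}\rangle=2^{d/2}e^{-R^{2/3}}$, which proves Eq. (3).
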